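\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Optimal incremental Voronoi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the amortized complexity of explicitly maintaining the graph of a planar Voronoi diagram under insertions of point sites is $\Theta(\sqrt n)$.

For the upper bound, we give a deterministic data structure that inserts any $n$ sites in general position in $O(n^{3/2})$ total time. The best previous bound was $O(n^{3/4}\,\mathrm{polylog}\,n)$ per insertion, due to Arseneva et al.~(2020). The same structure is output-sensitive: an insertion that changes the size of $K$ cells is carried out with $O(K)$ edge insertions and removals, in $O(K\log^7 n)$ amortized time. Allen et al.~(2016) obtained such a bound for sites in convex position only. Both bounds extend to farthest-point Voronoi diagrams and to intersections of halfspaces in $\R^3$.

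For the lower bound, we exhibit $n$ sites in convex position, with integer coordinates of $O(\log n)$ bits, whose insertion requires $\Omega(n^{3/2})$ edge insertions and removals, even if the diagram is maintained only up to graph isomorphism. The earlier lower bound of this order concerned an abstract operation on plane graphs.
\end{abstract}

\section{Introduction}

Suppose that $n$ point sites in the plane arrive one at a time, and that after each arrival we want the graph of their Voronoi diagram to be available in memory as a system of adjacency lists. Every insertion may move a linear number of Voronoi vertices, so their coordinates cannot be kept up to date in sublinear time. However, a vertex that merely slides along an edge need not change any pointer. The natural measure of change is therefore the number of edge insertions (\emph{links}) and edge removals (\emph{cuts}), and the natural goal is to update the graph in time close to that number while computing coordinates on demand.

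This point of view was introduced by Aronov et al.~\cite{aronov}, who showed that $O(\log n)$ amortized links and cuts suffice when the sites are in convex position and arrive in order along their hull; see also Pettie~\cite{pettie}. Allen, Barba, Iacono and Langerman~\cite{abil} studied arbitrary insertions, which they modeled by an operation on plane graphs called a \emph{flarb}. They proved that a flarb needs $O(\sqrt n)$ links and cuts, amortized. They also gave a sequence of flarbs attaining this bound, but no sites that realize it. For sites in convex position, where the diagram is a tree, they showed how to find $O(K)$ suitable links and cuts in $O(K\log^7 n)$ amortized time, where $K$ is the cost of the flarb.

For arbitrary sites, the first sublinear update time was obtained by Arseneva, Iacono, Koumoutsos, Langerman and Zolotov~\cite{aiklz}. Their structure treats large and small cells separately and takes $O(n^{3/4}\,\mathrm{polylog}\,n)$ amortized time. To our knowledge this is the best bound known, and no output-sensitive bound is known outside convex position. Nearest-neighbor queries alone admit polylogarithmic update time~\cite{bs,chan10,chan20}, but the structures achieving this do not contain the diagram.

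\subsection*{Owners and guards}
We view the diagram as a convex polytope that is cut by one halfspace after another. Each vertex is \emph{owned} by the most recent of its three faces. The vertices owned by a face lie on a fixed convex polygon, and they can only disappear. We group them into \emph{arcs} and enclose each arc in a triangle, whose corners we call its \emph{guards}. Only the guards are stored in a halfspace range reporting structure. An arc whose guards are all cut off is handed to the new face as a whole. An arc whose triangle is crossed is split into smaller arcs.

A triangle may be crossed although its arc is untouched, and the main task is to bound the number of such events. We do so by applying Euler's formula to an auxiliary polytope (Lemma~\ref{lem:window}). The same lemma shows that few arcs survive for long. This allows us to remove all logarithmic factors, since an arc can be stored at a cost that is polylogarithmic in its own lifetime rather than in~$n$.

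Several ingredients come from earlier work. The use of Chan's dynamic convex hull structure~\cite{chan10,chan20} and the balancing of large against small faces are from~\cite{abil,aiklz}. Hierarchies of outer approximations of a convex polygon go back to Dobkin and Kirkpatrick~\cite{dk}, and were used as adaptive separation certificates by Erickson et al.~\cite{egsz}. Our output-sensitive analysis adapts the orientation argument of Brodal and Fagerberg~\cite{bf}; compare the flipping game of Kaplan and Solomon~\cite{ks}. Grouping items by age is in the spirit of the working-set structure~\cite{iacono}, and our list operations are of the kind developed in~\cite{hm,hmrt}.

\subsection*{Results}
We work in the real RAM. Let $K_s$ be one plus the number of old faces that vanish or change their number of edges in the $s$-th insertion. Up to constant factors, this is the cost of the flarb as defined in~\cite{abil}. Our main result (Theorem~\ref{thm:main}) is a deterministic data structure that performs $O(K_s)$ links and cuts in the $s$-th insertion, and whose total running time over $n$ insertions is
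\[
O\Bigl(\min\Bigl\{\,n^{3/2},\ \log^7 n\sum_{s=1}^n K_s\Bigr\}\Bigr).
\]
The graph is stored explicitly at all times. The coordinates of a given vertex, and the three sites defining it, can be retrieved in $O(\log n)$ time. The result holds for nearest- and farthest-point Voronoi diagrams, for intersections of halfspaces in $\R^3$, and for the dual graph of a convex hull in $\R^3$.

We also prove that the bound $O(n^{3/2})$ is optimal for Euclidean Voronoi diagrams (Theorem~\ref{thm:lower}). The lower bound holds for sites in convex position on a grid of polynomial size, and it applies to every structure that stores a graph isomorphic to the diagram. In particular, the combinatorial bound of~\cite{abil} cannot be improved by exploiting geometry.

We have not optimized the exponent $7$, and we do not know whether $O(K_s+\mathrm{polylog}\,n)$ amortized time is possible.

\subsection*{Outline}
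Section~\ref{sec:flarb} describes insertions in terms of polytopes and defines arcs and guards. Section~\ref{sec:upper} bounds the number, heights and lifetimes of the arcs, independently of any implementation. Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:computing} presents the data structure and charges its running time to the arcs.

\section{The flarb operation on polytopes}\label{sec:flarb}

Let $h_{-3},\dots,h_0$ be closed halfspaces in $\R^3$ whose intersection $P_0$ is a tetrahedron. In \emph{step} $s=1,\dots,n$ we receive a closed halfspace $h_s$ and set $P_s=P_{s-1}\cap h_s$. We assume that $P_s$ has nonempty interior and that no vertex of $P_{s-1}$ lies on the plane $\partial h_s$. Then every $P_s$ is a simple polytope with at most $2n+4$ vertices, and its graph $G_s$ is a 3-regular, 3-connected plane graph. We refer to the two-dimensional face on $\partial h_t$, while it exists, as \emph{face $t$}. Faces with larger index are \emph{younger}. Throughout, $n\ge2$ and logarithms are binary.

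As in~\cite{abil}, the graph of a Voronoi diagram includes a cycle at infinity through the ends of its unbounded edges. Sites are in \emph{general position} if no three are collinear and no four are cocircular.

\begin{observation}\label{obs:lift}
The graphs of the nearest- or farthest-point Voronoi diagrams of a growing set of at least three sites in general position form a sequence $G_0,G_1,\dots$ as above.
\end{observation}
\begin{proof}
This is the homogeneous form of the usual lifting~\cite{es}. For a site $p=(a,b)$, let $f_p(x,y,z,w)=z-2ax-2by+(a^2+b^2)w$. Consider the cone in $\R^4$ given by $w\ge 0$ and $f_p\ge0$ for all sites $p$. The faces of its section by $w=1$ project to the Voronoi cells, and its facet $w=0$ supplies the cycle at infinity. For the first three sites, the forms $w,f_{p_1},f_{p_2},f_{p_3}$ are linearly independent. Hence, in the three-dimensional affine space where their sum is $1$, they define a tetrahedron, and every further site defines a halfspace. A vertex lies on the plane of a new site only if four sites are cocircular or three are collinear. For farthest-point diagrams, replace $f_p$ by $-f_p$.
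\end{proof}

Convex hulls of points in $\R^3$, no four coplanar, are covered by polarity about a point inside the first tetrahedron.

\subsection{Combinatorial cost of a step}

A vertex of $P_{s-1}$ is \emph{in conflict} if it lies outside $h_s$. Let $C_s$ be the subgraph of $G_{s-1}$ induced by these vertices. Following~\cite{abil}, an edge with exactly one endpoint in $C_s$ is a \emph{fleeq-edge}. The flarb deletes $C_s$, gives each fleeq-edge a new endpoint, and joins the new endpoints in a cycle, which bounds face~$s$.

Write $h_s=\{\varphi\le 0\}$ with $\varphi$ affine. Call one point \emph{higher} than another if it has the larger value of $\varphi$, breaking ties lexicographically. As in the simplex method, every vertex but the highest has a higher neighbor, and every vertex but the lowest has a lower one. So $C_s$ is connected, and so is the subgraph induced by the remaining vertices. Likewise, the conflict vertices of a face are consecutive on its boundary.

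A face with exactly two conflict vertices keeps its number of edges, and is called \emph{preserved}. A face with one conflict vertex or with at least three is \emph{changed}: it grows, shrinks or vanishes. Thus $K_s$ is one plus the number of changed faces.

If $C_s$ is nonempty, let $\beta_s=|E(C_s)|-|V(C_s)|+1$. The plane graph $C_s$ has $\beta_s+1$ faces, one of which contains all the other vertices and all fleeq-edges. Hence exactly $\beta_s$ faces of $P_{s-1}$ vanish. If $C_s$ is empty, put $\beta_s=0$. Since each face vanishes at most once, $\sum_s\beta_s\le n+4$.

The next lemma is essentially in~\cite{abil}. We include it to fix the particular links and cuts that we will perform.

\begin{lemma}\label{lem:cost}
Keep each vertex of degree $2$ in $C_s$, using it as the new endpoint of its fleeq-edge. Keep each edge that joins two such vertices and bounds a preserved face. Delete the rest of $C_s$, and add the missing vertices and edges of $G_s$. This takes $O(K_s)$ links and cuts.
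\end{lemma}
\begin{proof}
We may assume that $C_s$ has at least two vertices. Let $n_i$ be the number of its vertices of degree $i$. Each vertex of degree $1$ is the only conflict vertex of some face, so $n_1\le K_s$. Summing degrees gives $n_3=n_1+2\beta_s-2\le 2K_s$. Thus $O(K_s)$ cuts are incident to deleted vertices.

Now let $e$ join two vertices of degree $2$. If their fleeq-edges lie on the same face of $e$, that face is preserved and $e$ is kept; this is legitimate because the two fleeq-edges are consecutive around the new face. Otherwise, $e$ is the first or last edge of the path of conflict vertices on a changed face, and there are at most $2K_s$ such edges. Finally, $G_s$ has at most three more edges than $G_{s-1}$, so the number of links exceeds the number of cuts by at most three.
\end{proof}

\subsection{Owners, arcs and guards}

The \emph{owner} of a vertex is the youngest of its three faces. For $t\ge1$, let $B_t$ be the convex polygon formed by face $t$ in $P_t$, if that face exists. The vertices of $P_s$ owned by $t$ are precisely the vertices of $B_t$ that have not yet been cut off. In particular, a face never gains ownership of a vertex after its creation.

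When face $t$ is created, we fix a 2-3 tree $\T_t$ whose leaves are the vertices of $B_t$ in clockwise order, starting anywhere. Until Section~\ref{sec:computing}, the choice of this tree is arbitrary. An \emph{arc} is a node $u$ of some $\T_t$, identified with the sequence $v_1,\dots,v_m$ of leaves below it. Its \emph{height} $\hgt(u)$ is its height in the tree. Arcs of height $j$ in the same tree are disjoint and have between $2^j$ and $3^j$ vertices.

\begin{definition}
An arc $v_1,\dots,v_m$ is \emph{flat} if the exterior angles of $B_t$ at $v_2,\dots,v_{m-1}$ sum to less than $\pi$. The \emph{guards} of a flat arc are $v_1$, $v_m$ and, if $m\ge3$, the \emph{apex} where the lines $v_1v_2$ and $v_{m-1}v_m$ meet. A closed halfspace \emph{crosses} a flat arc if it contains some but not all of its guards.
\end{definition}

A flat arc lies in the convex hull of its guards, and its descendants are flat. Since all exterior angles sum to $2\pi$, at most two arcs of each height in $\T_t$ are not flat. So $\T_t$ has $O(\log n)$ maximal flat arcs, which we call its \emph{initial arcs}. We also regard the four vertices of $P_0$ as initial arcs of height $0$.

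\begin{lemma}\label{lem:cross}
A closed halfspace crosses at most six flat arcs of each height in $\T_t$.
\end{lemma}
\begin{proof}
Let the halfspace be $\{\psi\le0\}$. We may assume that $\psi$ is not constant on the plane of $B_t$. Let $v_1,\dots,v_m$ be a crossed arc. If exactly one of $v_1,v_m$ lies in the halfspace, the arc contains an edge of $B_t$ with exactly one endpoint in it. There are at most two such edges.

Otherwise, the value of $\psi$ at the apex is larger than both $\psi(v_1)$ and $\psi(v_m)$, or smaller than both. In the first case $\psi(v_2)>\psi(v_1)$ and $\psi(v_{m-1})>\psi(v_m)$. The maximum of $\psi$ over the arc is then attained at an inner vertex, which is a local, and hence global, maximum on $B_t$. In the second case the arc contains a global minimum. At most two vertices are maxima and at most two are minima. The bound follows since arcs of equal height are disjoint.
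\end{proof}

\section{The combinatorial upper bounds}\label{sec:upper}

We maintain a partition of the vertices of the current polytope into flat arcs, called \emph{active}. In step $s$, we examine each active arc $u$ as follows.
\begin{enumerate}
\item If all guards of $u$ lie in $h_s$, then $u$ stays active.
\item If no guard of $u$ lies in $h_s$, then $u$ is \emph{taken} and ceases to be active.
\item Otherwise $h_s$ crosses $u$, and $u$ is \emph{split}: it is replaced by its children, which become active and are examined in turn.
\end{enumerate}
An arc with a single vertex is never split. The process therefore ends, and the taken arcs partition the vertices of $C_s$. Finally, if a new face is created, the initial arcs of $\T_s$ become active.

Let $\mathcal A$ be the set of all arcs that are active at some moment. If $u\in\mathcal A$ becomes active in step $r$ and is taken or split in step $r'$, its \emph{lifetime} is $\ell(u)=r'-r$; we put $r'=n$ if neither happens. The data structure will spend time proportional to
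\[
\omega(u)=\log^4(2+\ell(u))+(1+\hgt(u))^2
\]
on $u$. In this section we bound $\sum_{u\in\mathcal A}\omega(u)$ in two ways. There are $O(n\log n)$ initial arcs, so these contribute $O(n\log^5 n)$. Every other arc in $\mathcal A$ is one of the at most three children of a split arc.

\subsection{How many arcs are split?}

\begin{lemma}\label{lem:height}
The number of arcs of height $j$ that are split is $O(n^{3/2}2^{-j/2})$.
\end{lemma}
\begin{proof}
Let $x=\sqrt{2^jn}$. At the start of a step, at most $(2n+4)/x$ faces own more than $x$ vertices. By Lemma~\ref{lem:cross}, each of them has at most six arcs of height $j$ split in that step. This accounts for $O(n^2/x)$ splits. Once a face owns at most $x$ vertices, all its arcs of height $j$ that are split later are disjoint subsets of those vertices, so there are at most $x/2^j$ of them. This accounts for $O(nx/2^j)$ splits.
\end{proof}

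The following lemma is the key to both of our bounds. A \emph{window} is a nonempty interval of steps.

\begin{lemma}\label{lem:window}
Let $W$ be a window with last step $b$, let $T$ be a set of faces, and let $j\ge1$. The number of arcs of height $j$ that have their owner in $T$, are split during $W$, and contain a vertex of $P_b$ is $O(|T|+|W|)$.
\end{lemma}
\begin{proof}
We may assume that every face in $T$ owns a vertex of $P_b$. Let $Q$ be the intersection of $P_0$ with the halfspaces $h_i$ for $i\in T\cup W$. Then $P_b\subseteq Q$, and for each $t\in T$ the polygon $Z_t=Q\cap\partial h_t$ is a face of $Q$. Since $Q$ has at most $|T|+|W|+4$ faces, Euler's formula shows that the polygons $Z_t$ have $O(|T|+|W|)$ sides in total.

Let $u$ be one of the arcs being counted, with owner $t$, and suppose that it is split in step $r\in W$. Some guard $g$ of $u$ lies outside $h_r$, and hence outside $Z_t$. As $g$ lies in the plane of $Z_t$, there is a side of $Z_t$ such that the halfspace $h$ of the adjacent face of $Q$ does not contain $g$. On the other hand, $u$ has a vertex in $P_b\subseteq h$. This vertex is a convex combination of the guards, so $h$ contains some guard. Thus $h$ crosses $u$. By Lemma~\ref{lem:cross}, each side of $Z_t$ accounts for at most six arcs in this way.
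\end{proof}

\subsection{How long do arcs live?}

\begin{lemma}\label{lem:life}
For every $j\ge0$ and every integer $1\le\tau\le n$, the number of non-initial arcs in $\mathcal A$ with height $j$ and lifetime at least $\tau$ is $O(n^{3/2}\tau^{-1/2})$.
\end{lemma}
\begin{proof}
Partition the steps into $\lceil n/\tau\rceil$ windows of length at most $\tau$. Let $T_W$ be the set of owners of the arcs split during the window $W$. An arc that becomes active during $W$ and has lifetime at least $\tau$ is still active at the end of $W$. Its parent was split during $W$ and contains a vertex that survives $W$. By Lemma~\ref{lem:window}, the number of arcs to be counted is $O(n+\sum_W|T_W|)$.

Let $x=\sqrt{n/\tau}$. At most $|W|$ faces of $T_W$ are created during $W$, and at most $(2n+4)/x$ own more than $x$ vertices at the start of $W$. Every other face of $T_W$ already exists and owns at most $x$ vertices at the start of $W$. Such a face undergoes at most $x$ further splits altogether, so it plays this role for at most $x$ windows. Therefore
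\[
\sum_W|T_W|\le n+\Bigl\lceil\frac n\tau\Bigr\rceil\frac{2n+4}{x}+(n+4)x=O(n^{3/2}\tau^{-1/2}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sqrt}
$\sum_{u\in\mathcal A}\omega(u)=O(n^{3/2})$.
\end{theorem}
\begin{proof}
Consider the non-initial arcs $u$ with $\hgt(u)=j$ and $2^i\le \ell(u)+1<2^{i+1}$. By Lemmas~\ref{lem:height} and~\ref{lem:life}, there are $O(n^{3/2}2^{-\max(i,j)/2})$ of them. Each has $\omega(u)=O((1+i)^4+(1+j)^2)$, and
\[
\sum_{i,j\ge0}\bigl((1+i)^4+(1+j)^2\bigr)\,2^{-\max(i,j)/2}<\infty .\qedhere
\]
\end{proof}

\subsection{An output-sensitive bound}

Step $s$ \emph{touches} face $t$ if it cuts off a vertex owned by $t$. Let $A$ be the number of pairs $(s,t)$ for which this happens. A step may touch many preserved faces, but the next lemma shows that it cannot do so on average. The orientation in the proof is used only for the analysis.

\begin{lemma}\label{lem:touch}
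$A=O(\log n\sum_s K_s)$.
\end{lemma}
\begin{proof}
Fix a step $s$ with $C_s$ nonempty. The \emph{mate} of a preserved face is the face across the edge joining its two conflict vertices. If a mate is itself preserved, then $C_s$ consists of that edge alone and there are just two preserved faces. Otherwise all mates are changed faces. In either case there are at most $K_s+1$ distinct mates. A touched face that is preserved owns a vertex of its mate, and so is younger than its mate.

We maintain an orientation of the dual graph, which is simple and planar, with all out-degrees at most $6$. Let $\Psi$ be the number of dual edges directed from a younger face to an older one. Initially $\Psi\le6$. Step $s$ deletes the vanishing faces and the dual edges corresponding to edges of $C_s$, and joins $s$ to every surviving face with a conflict vertex.

If $t$ is preserved and the deleted edge between $t$ and its mate was directed out of $t$, direct the new edge from $t$ to $s$. This does not increase the out-degree of $t$, and the new edge does not count in $\Psi$. If $t$ is also touched, the deleted edge did count in $\Psi$, so $\Psi$ drops by one. Direct all other new edges out of $s$. They lead to changed faces, or to preserved faces that had an incoming edge from their mate. There are at most $K_s+6(K_s+1)$ faces of these two kinds, and they include all touched faces not yet accounted for. So far, the number of touched faces plus the change in $\Psi$ is $O(K_s)$.

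It remains to reduce the out-degree of $s$, which is $O(K_s)$, to at most $6$. We argue as in~\cite{bf}. Let $V_i$ be the set of faces within directed distance $i$ of $s$. If all of them have out-degree at least $6$, then $V_{i+1}$ spans at least $6|V_i|$ edges, and planarity gives $|V_{i+1}|\ge2|V_i|$. Hence some directed path of length $O(\log n)$ leads from $s$ to a face of out-degree at most $5$. Reversing it lowers the out-degree of $s$ by one and keeps all other out-degrees at most $6$. After $O(K_s)$ reversals, $\Psi$ has grown by $O(K_s\log n)$. Summing over all steps and using $\Psi\ge0$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:sensitive}
$\sum_{u\in\mathcal A}\omega(u)=O(\log^7 n\sum_s K_s)$.
\end{theorem}
\begin{proof}
We show that there are $O((A+n)\log^2 n)$ splits. The theorem then follows from Lemma~\ref{lem:touch}, since $\omega(u)=O(\log^4 n)$ and $\sum_sK_s\ge n$.

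By Lemma~\ref{lem:cross}, a step that touches $t$ splits $O(\log n)$ arcs of $t$. This accounts for $O(A\log n)$ splits. For each face $t$, the steps after its creation that do not touch it form maximal intervals, and there are $O(A+n)$ such intervals over all faces. Partition each of them into $O(\log n)$ dyadic windows, that is, windows of the form $\{a2^i+1,\dots,(a+1)2^i\}$. For a dyadic window $W\subseteq\{1,\dots,n\}$, let $T_W$ be the set of faces for which $W$ is one of the parts. Then
\[
\sum_W|T_W|=O((A+n)\log n)\qquad\text{and}\qquad\sum_W|W|=O(n\log n).
\]
A face in $T_W$ loses none of the vertices it owns during $W$. So Lemma~\ref{lem:window} counts every arc of such a face that is split during $W$. Summing over the $O(\log n)$ heights and over all $W$ gives the claim.
\end{proof}

\section{The lower bound}\label{sec:lower}

We consider any procedure that stores, after each insertion, a graph isomorphic to that of the Voronoi diagram. Links and cuts cost one unit each, and creating or deleting an isolated vertex is free. The procedure may know all sites in advance, and it need not respect any labeling of vertices or faces.

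\subsection{From parabolas to circles}

It is convenient to design the example with empty parabolas in place of empty circles. By a \emph{parabola} we mean the graph of a polynomial of degree at most two.

\begin{lemma}\label{lem:realize}
Let $q_i=(x_i,d_i)$ be points with distinct abscissae and integer coordinates of absolute value at most $U\ge2$. There are sites $p_i$ in general position, with integer coordinates of absolute value $U^{O(1)}$, that form a convex polygon in the order of the $x_i$ and have the following property. If $q_e$ lies strictly below the parabola through $q_a,q_b,q_c$, then $p_e$ lies outside the circle through $p_a,p_b,p_c$.
\end{lemma}
\begin{proof}
Let $y_i=Mx_i^2+Nd_i+x_i^3$ and $p_i=(\Lambda x_i,y_i)$, where $N$, $M$, $\Lambda$ are fixed powers of $U$, each sufficiently large in terms of the preceding ones. We write determinants by listing their columns, with one row for each index involved.

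Let $x_a<x_b<x_c$. The Vandermonde determinant $V=|1,x,x^2|$ is a positive integer, and $|1,x,y|=MV+|1,x,Nd+x^3|$ is positive for large $M$. So every such triple of sites is counterclockwise, and the sites are in convex position in the stated order.

The site $p_e$ lies outside the circle through $p_a,p_b,p_c$ exactly when the following determinant, with rows $a,b,c,e$, is positive:
\[
|1,\Lambda x,y,\Lambda^2x^2+y^2|=-\Lambda^3\bigl(N\,|1,x,x^2,d|+|1,x,x^2,x^3|\bigr)+\Lambda\,|1,x,y,y^2|.
\]
All determinants on the right are integers, and $|1,x,x^2,x^3|\neq0$. For large $N$, the expression in parentheses is therefore nonzero, and it has the sign of $|1,x,x^2,d|$ whenever the latter is nonzero. For large $\Lambda$, the first term dominates, so no four sites are cocircular. Finally, $|1,x,x^2,d|=V\cdot(d_e-\pi(x_e))$, where $\pi$ is the polynomial interpolating $q_a,q_b,q_c$. This is negative when $q_e$ lies below the parabola.
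\end{proof}

\subsection{The construction}

Let $k\ge3$, $L=2k^2$, $w=4L$ and $R=2kw$. We insert the sites that Lemma~\ref{lem:realize} associates with the following $4k^2+k$ points, and we use the same name for a point and its site.

First insert the \emph{base points} $b_{j,i}=(jw+L+i,\,0)$, for $0\le j<k$ and $0\le i\le2k$. Then run $k$ \emph{phases}. Phase $r=1,\dots,k$ consists of two parts.
\begin{enumerate}
\item Insert the \emph{near points} $(jw+rk,\,1)$ for $0\le j<k$.
\item For $\lambda=2k-1,2k-2,\dots,k$, insert the \emph{far point} $(\rho R,\,R^2)$, where $\rho=L-rk+\lambda$.
\end{enumerate}
The value of $\rho$ decreases by one from each far point to the next, also between phases, and it is always larger than $k^2$. All base and near points have abscissae strictly between $0$ and $R/2$.

A \emph{ladder} of a graph is a connected component of its set of 4-cycles, two cycles being adjacent if they share an edge. Its \emph{length} is its number of 4-cycles. In a 3-regular, 3-connected plane graph other than the tetrahedron, every 4-cycle bounds a face. Indeed, a side of the cycle that is not a face contains a chord or receives at least three of the four remaining edge ends, and both sides can be of this kind only if both contain a chord.

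\begin{lemma}\label{lem:ladders}
Just after the far point with parameter $\lambda$ is inserted in any phase, the graph of the Voronoi diagram has at least $k$ ladders of length $\lambda-1$.
\end{lemma}
\begin{proof}
Fix $j$ and write $b_i=b_{j,i}$. Let $r$ be the current phase, let $p$ be the near point $(jw+rk,1)$, and let $q=(\rho R,R^2)$ be the far point just inserted.

Consider $b_i$ and $b_{i+1}$, with abscissae $y$ and $y+1$. Give each other point $(x,d)$ present the \emph{score} $d/((x-y)(x-y-1))$. If one point has a score $\sigma$ that is strictly the largest, then the parabola $\sigma(x-y)(x-y-1)$ passes through it, $b_i$ and $b_{i+1}$, and strictly above all the other points. By Lemma~\ref{lem:realize}, the three sites then form a Delaunay triangle.

Base points have score $0$. Among the near points, $p$ is the closest to $y$ and to $y+1$, so it has the largest score. The reciprocal of this score is $\delta(\delta+1)$, where $\delta=L-rk+i$. Among the far points, $q$ has the largest score. Its reciprocal is $(\rho-y/R)(\rho-(y+1)/R)$, which lies strictly between $\rho(\rho-1)$ and $\rho^2$ because $0<y<y+1\le R/2$. If $i<\lambda$, then $\delta\le\rho-1$ and $p$ has the larger score. If $i\ge\lambda$, then $\delta\ge\rho$ and $q$ has the larger score.

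Hence $pb_ib_{i+1}$ is a Delaunay triangle for $0\le i<\lambda$, and so is $qb_\lambda b_{\lambda+1}$. Moreover, $p$ immediately precedes $b_0$ on the convex hull. Counting the edge at infinity, the cell of $b_0$ has three edges, and the cells of $b_1,\dots,b_{\lambda-1}$ have four. The only other faces adjacent to these quadrilaterals are the cells of $b_\lambda$ and $p$ and the outer face, each of which has at least five edges. So the quadrilaterals form a ladder, and we obtain one for each $j$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n$ there is a sequence of $n$ sites in general and convex position, with integer coordinates of $O(\log n)$ bits, such that maintaining a graph isomorphic to that of their Voronoi diagram takes $\Omega(n^{3/2})$ links and cuts.
\end{theorem}
\begin{proof}
For large $n$, use the largest $k$ with $4k^2+k\le n$. Before applying Lemma~\ref{lem:realize}, append further points $(-1,0),(-2,0),\dots$ to the end of the sequence until it has length $n$.

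Suppose that one stored diagram is turned into a later one by $m$ links and cuts. At most $2m$ vertices change their set of neighbors. A ladder that is at distance at least $2$ from all of these vertices has the same 4-cycles through each of its edges afterwards, so it remains a ladder of the same length. Each vertex lies in at most one ladder, since any two faces at a vertex share an edge. Thus at most $8m$ ladders are lost.

Consider $21$ consecutive insertions of far points within a phase. By Lemma~\ref{lem:ladders}, each of the $21$ resulting graphs has $k$ ladders of a prescribed length. These lengths are distinct and at least $k/2$. The last of the graphs has at most $5k^2$ faces, so it cannot have $k/2$ or more ladders of each of the $21$ lengths. Hence more than $k/2$ ladders of one of the earlier graphs have been lost, and $m>k/16$. There are $k\lfloor k/21\rfloor$ disjoint groups of this kind, for a total cost of $\Omega(k^3)=\Omega(n^{3/2})$.
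\end{proof}

Taking $y_i=Mx_i^2-Nd_i-x_i^3$ in Lemma~\ref{lem:realize} reverses all the circle tests, and gives the same lower bound for farthest-point diagrams.

\section{Computing the flarb}\label{sec:computing}

We now implement the process of Section~\ref{sec:upper}, and use the taken arcs to update the graph and to build the tree of the new face. Two tools are needed: one reports the arcs that have a guard outside $h_s$, and the other merges cyclic lists.

\subsection{Reporting with lifetime-dependent cost}

We use the following result as a black box. As usual, degenerate point sets are handled by symbolic perturbation.

\begin{theorem}[Chan~\cite{chan20}]\label{thm:chan}
There is a deterministic data structure for a set of at most $m$ points in $\R^3$ that supports insertions in $O(\log^2 m)$ amortized time, supports deletions in $O(\log^4 m)$ amortized time, and finds an extreme point in a query direction in $O(\log^2 m)$ time.
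\end{theorem}

\begin{lemma}\label{lem:report}
Call a set of at most three points in $\R^3$ an \emph{item}. Suppose that in each of $n$ rounds we are given a halfspace, must report and delete all stored items that have a point outside it, and then insert some new items. Let $\ell(u)$ be the number of rounds from the insertion of $u$ to its deletion, or to the end. The rounds can be processed online in total time
\[
O\Bigl(n\log^2 n+\sum_u\log^4(2+\ell(u))\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\tau_i=2^{2^i}$. A new item enters \emph{tier} $0$. An item moves from tier $i$ to tier $i+1$ when it has survived $\tau_i$ rounds since its insertion. To find the items due to move, we keep a list of the surviving items from each round. An item that reaches tier $i\ge1$ has $\ell(u)\ge\tau_{i-1}$, and hence $2^i\le2\log\ell(u)$.

Each tier is divided into \emph{bins}, and the points of each bin are stored using Theorem~\ref{thm:chan}. An item entering tier $i$ goes into the unique \emph{open} bin of that tier. When this bin has received $\tau_i$ items, it is \emph{closed} and a new one is opened. A closed bin is discarded as soon as it is empty, which happens within $\tau_i$ rounds. An update in tier $i$ costs $O(2^{4i})$ amortized time, and a query costs $O(2^{2i})$.

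In each round and each bin, we ask for an extreme point in the direction of the outer normal of the halfspace. If this point is outside the halfspace, we report and delete its item and repeat. Otherwise we are done with the bin.

Updates and successful queries are charged to the item concerned. A closed bin of tier $i$ receives at most $\tau_i$ unsuccessful queries, which we charge to its $\tau_i$ items. So an item pays $O(2^{4i})$ for each tier $i$ that it enters, and $O(\log^4(2+\ell(u)))$ altogether. Each open bin receives one unsuccessful query per round. Only tiers with $2^i\le2\log n$ are in use, so these queries cost $O(\log^2 n)$ per round.
\end{proof}

\subsection{Merging cyclic lists}

We store a cyclic list at the leaves of a 2-3 tree with parent pointers, starting from an arbitrary element. The leaves are also doubly linked in cyclic order. Amortized bounds refer to a potential proportional to the number of nodes with three children, over all trees. The standard insertions, deletions, splits and joins on trees of height at most $\eta$ take $O(1+\eta)$ time, and so raise the potential by $O(1+\eta)$. Removing a root does not raise it.

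Let $X=(x,\alpha)$ and $Y=(y,\gamma)$ be cyclic lists of length at least three, where $x,y$ are elements and $\alpha,\gamma$ are sequences. To \emph{merge} them at $x$ and $y$ is to form the cyclic list $(\alpha,\gamma)$.

\begin{lemma}\label{lem:merge}
Given pointers to the leaves $x$ and $y$, the merge takes $O(\log\min\{|X|,|Y|\})$ amortized time. Any sequence of merges that starts from lists $X_1,\dots,X_m$ takes $O(\sum_i\log|X_i|)$ amortized time.
\end{lemma}
\begin{proof}
Climb from $x$ and $y$ in lockstep until a root is reached. By symmetry, assume that the tree of $Y$ is no taller than that of $X$. Its height is then at most $\log\min\{|X|,|Y|\}$. Split it at $y$ and join the pieces in the opposite order. This gives a tree $\Gamma$ for $\gamma$ of height $\eta=O(\log\min\{|X|,|Y|\})$. It remains to substitute $\Gamma$ for the leaf $x$ in $O(\eta)$ amortized time.

Let $x=x_0,x_1,\dots$ be the path from $x$ to its root, and let $\mu$ be the smaller of $\eta$ and the length of this path. Let $l_i$ and $r_i$ be the leftmost and rightmost nodes of height $i$ in $\Gamma$, determined before any change is made. For $i=1,\dots,\mu$, move the children of $x_i$ that lie to the left of $x_{i-1}$ to the front of the child list of $l_i$, and move those to its right to the end of the child list of $r_i$. Discard $x_0,\dots,x_\mu$. If $x_\mu$ had a parent, then $\mu=\eta$, and we put the root of $\Gamma$ in its place.

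The leaves are now in the correct order and at the same depth, and every internal node has at least two children. Only the nodes $l_i,r_i$ can have more than three, and they have at most five. Working upwards, replace each node with $c\ge4$ children by $\lfloor c/2\rfloor$ nodes with two or three children each, adding a new root when necessary. No node ever has more than nine children, so the work up to height $\eta+3$ is $O(\eta)$. Above that height, each replacement turns a node that had three children before the merge into two nodes with two children, and is paid for by the potential.

For the second claim, note that a merge decreases the sum of $\log|X|$ over all lists by at least $\log\min\{|X|,|Y|\}-1$, and that there are fewer than $m$ merges.
\end{proof}

\subsection{The representation}

We store $G_s$ by adjacency lists. Each edge consists of two \emph{darts}, one leaving each endpoint, and we call them \emph{twins}. Each vertex lists its three darts in clockwise order, and each face points to one dart of its boundary.

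The \emph{spoke} of a vertex is its dart along the edge that does not lie on its owner. Each active arc is stored as its subtree of $\T_t$, with the owner $t$ recorded at the root only. The leaf for a vertex and the spoke of that vertex point to each other, and the leaf records the two faces on either side of the spoke. Consecutive leaves of an arc are doubly linked. The guards of the active arcs are stored using Lemma~\ref{lem:report}, with one item per arc and one round per step.

Given the owner and a leaf, we know the three planes through the vertex. We can then compute its coordinates and the directions of its three edges in constant time. In particular, the guards of an arc $u$ can be found, and its flatness tested, in $O(1+\hgt(u))$ time from its first two and last two leaves. Given only a vertex of the graph, we find its owner in $O(\log n)$ time by climbing from its leaf.

Note that a leaf does not mention its owner. When a vertex slides along its spoke onto the new face, the information in its leaf remains correct.

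\subsection{Finding the conflict vertices}

Step $s$ begins with a query for the active arcs that have a guard outside $h_s$. Each of them is taken or split as in Section~\ref{sec:upper}. A split removes the root of a tree and passes the owner to the children. Apart from the reporting structure, this costs $O(1+\hgt(u))$ time for each arc $u$ encountered.

Let $\mathcal U_s$ be the set of taken arcs. If it is empty, the graph does not change. Otherwise, its arcs are paths of $G_{s-1}$ that partition the vertices of $C_s$. We connect them using the order ``higher'' from Section~\ref{sec:flarb}.

\begin{lemma}\label{lem:tree}
In $O(\sum_{u\in\mathcal U_s}(1+\hgt(u))^2)$ time, we can find $|\mathcal U_s|-1$ edges of $C_s$ that join the taken arcs into a spanning tree of $C_s$.
\end{lemma}
\begin{proof}
The edge directions of a flat arc turn monotonically through an angle of less than $\pi$. So the arc switches between ascending and descending at most once. Its highest vertex $v$ can therefore be found by a binary search in its tree, spending $O(1+\hgt(u))$ time per level to reach the leaves needed.

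Unless $v$ is the highest vertex of $P_{s-1}$, one of its three edges ascends, and we select such an edge by inspecting the three directions. Its other endpoint is higher than $v$, so it is in conflict and belongs to another taken arc. Thus every taken arc but one selects an edge to an arc with a higher top vertex. These edges create no cycle, and so they complete a spanning tree.
\end{proof}

\subsection{Assembling the new face}

\begin{lemma}\label{lem:assemble}
A 2-3 tree whose leaves are the darts leaving $C_s$ along fleeq-edges, in clockwise order around the new face, can be built in amortized time
\[
O\Bigl(\beta_s\log n+\sum_{u\in\mathcal U_s}(1+\hgt(u))^2\Bigr).
\]
\end{lemma}
\begin{proof}
We simulate the contraction of $C_s$ to a single vertex, without yet changing the stored graph. Let $u=v_1,\dots,v_m$ be a taken arc with owner $t$. Two darts leave this path along face $t$, one at $v_1$ and one at $v_m$. Add them as the first and last leaves of the tree of $u$; the faces beside them are known from $t$ and the neighboring leaves. The resulting cyclic list $X(u)$ is the clockwise order of the darts around the vertex obtained by contracting the path.

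Both darts of each edge given by Lemma~\ref{lem:tree} occur in these lists, and contracting the edge amounts to merging two lists at those darts. By Lemma~\ref{lem:merge}, all the merges take $O(\sum_u\log|X(u)|)=O(\sum_u(1+\hgt(u)))$ amortized time.

We now have the cyclic order around a single vertex. It consists of one dart of each fleeq-edge and both darts of each of the $\beta_s$ remaining edges of $C_s$, which have become loops. The vertices not in conflict induce a connected graph, so each loop has a side that contains no vertex, and hence only other loops. As long as a loop remains, there is therefore a loop whose two darts are consecutive in the list. We repeatedly delete such a pair, in $O(\log n)$ time.

To find these pairs without scanning the list, note that spokes of consecutive vertices of an arc are never twins, because $G_{s-1}$ has no multiple edges. So it suffices to test the pairs that become consecutive through our own operations. Each insertion, merge or deletion creates $O(1)$ such pairs, and we keep them in a queue.

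At the end, only the darts of the fleeq-edges remain. The boundary of the new face is a simple closed curve on the surface of $P_{s-1}$ that encloses $C_s$ and crosses each fleeq-edge once. It therefore meets them in the order of the list.
\end{proof}

The remaining darts are exactly the spokes of the vertices of the new face, so this tree serves as $\T_s$. We obtain its initial arcs in $O(\log^2 n)$ time by removing non-flat nodes from the top down. These arcs, and all other arcs that became active during the step and are still active, are inserted into the reporting structure.

\subsection{Completing the flarb}

It remains to carry out the links and cuts of Lemma~\ref{lem:cost}. Call a conflict vertex \emph{special} if it is an end of a taken arc, or if one of its darts was removed from a list in Lemma~\ref{lem:assemble}. There are $O(|\mathcal U_s|+\beta_s)$ special vertices, and we have met all of them.

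Any other conflict vertex is an inner vertex of a taken arc whose spoke lies on a fleeq-edge. It has degree $2$ in $C_s$, so it is kept. An edge of $C_s$ between two such vertices belongs to their arc and bounds a preserved face, so it is kept as well. Consequently, every edge to be cut is incident to a special vertex. Whether a dart of a conflict vertex lies on a fleeq-edge is shown by its presence in the final list, so each special vertex can be processed in constant time.

Every new vertex is the endpoint of a fleeq-edge whose old endpoint was special. Every link is incident to a new vertex or to a vertex that has lost an edge, and the neighbors of that vertex around the new face are read from the final list. Hence the graph is updated in $O(|\mathcal U_s|+\beta_s)$ time. An old face that survives either keeps its entire boundary or receives a newly linked edge, and in the latter case we reset its pointer to that edge. We also set the pointer of the new face, and clear those of the $\beta_s$ vanishing faces, each of which lies between the two darts of a loop when that loop is deleted.

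\begin{theorem}\label{thm:main}
The graphs $G_0,G_1,\dots,G_n$ can be maintained explicitly, online and deterministically, with $O(K_s)$ links and cuts in step $s$ and in total time
\[
O\Bigl(\min\Bigl\{\,n^{3/2},\ \log^7 n\sum_{s=1}^n K_s\Bigr\}\Bigr).
\]
The coordinates and the three faces of any vertex can be retrieved in $O(\log n)$ time. In particular, the nearest- or farthest-point Voronoi diagram of sites in general position can be maintained under insertions in $O(\sqrt n)$ amortized time, and this bound is optimal.
\end{theorem}
\begin{proof}
The number of links and cuts is given by Lemma~\ref{lem:cost}. Each arc in $\mathcal A$ becomes active once, and is taken or split at most once. By Lemmas~\ref{lem:report}, \ref{lem:tree} and~\ref{lem:assemble}, and since $\sum_s\beta_s\le n+4$, the total time is
\[
O\Bigl(n\log^2 n+\sum_{u\in\mathcal A}\omega(u)\Bigr).
\]
Theorems~\ref{thm:sqrt} and~\ref{thm:sensitive} bound this as claimed. No part of the algorithm depends on $n$, so the bound holds for every prefix of the insertions. The last assertion follows from Observation~\ref{obs:lift} and from Theorem~\ref{thm:lower} together with the remark after it.
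\end{proof}

\end{document}
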